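\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ri}{\mathfrak{i}}
\newcommand{\rj}{\mathfrak{j}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bemptyset}{\boldsymbol{\emptyset}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lR}{\mathsf{R}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
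\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\title{The existence threshold for canonical basic sets\\ of Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bH_n$ be an Ariki-Koike algebra of rank $n$ at a root of unity of order $e\geq2$, over a field of any characteristic. Each weight sequence $\bm$ defines an $\ba$-function and a combinatorial order on its Specht modules. We show that, for either of these, $\bH_n$ has a canonical basic set if and only if $n<N(\bm)$, and we give an explicit formula for $N(\bm)$ in every level. This corrects and sharpens Gerber's classification. The proof rests on a non-recursive description of all Uglov multipartitions. As an application, Uglov and Kleshchev multipartitions of $n$ coincide once the gaps in the multicharge reach $2\sqrt{en}$, whereas the usual bound is linear in $n$.
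\end{abstract}

\section{Introduction}

The decomposition matrices of the symmetric group are unitriangular for the dominance order, and this singles out the regular partitions as labels for the simple modules. The canonical basic sets of Geck and Rouquier \cite{GR} express the same phenomenon for Hecke algebras. For the Ariki-Koike algebra $\bH_n$ of type $G(l,1,n)$, specialised according to an integer $e\geq2$ and a multicharge $\br\in\Z^l$, there are many orders to choose from. Every $\bm\in\Q^l$ gives a function $\ba^\bm$, and an order $\ll_\bm$ defined by means of symbols. One would like to know which $\bm$ give a canonical basic set, and what that set is.

Call $\bm$ regular if it lies on none of the walls $m_j-m_i\in r_j-r_i+e\Z$, $i\neq j$. In characteristic $0$, Geck and Jacon \cite{GJ} obtained canonical basic sets, made of Uglov multipartitions, in certain chambers of regular weights. Gerber \cite{Ge} extended this to all regular $\bm$; see also \cite{CGG} for an approach through Cherednik algebras. Bowman \cite{Bo}, building on Webster's diagrammatic algebras \cite{We}, removed the hypothesis on the characteristic, and Jacon \cite{Ja2} gave another proof for $l=2$.

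On the walls, \cite[Theorem 6.5]{Ge} states that, in characteristic $0$, a canonical basic set exists exactly when $\bm$ is ``asymptotic''. This condition is the equality of two recursively defined sets of multipartitions. We will see that it is in fact neither sufficient nor necessary (Examples \ref{ex1} and \ref{ex2}).

Here we settle the question for all $\bm$ and all fields. We define an explicit number $N(\bm)\in\Z_{>0}\cup\{\infty\}$, infinite exactly when $\bm$ is regular, and prove the following for both $\ll_\bm$ and $\ba^\bm$ (Theorem \ref{main}):
\begin{itemize}
\item If $n<N(\bm)$, there is a canonical basic set. It consists of the Uglov multipartitions of any regular weight sequence close to $\bm$.
\item If $n\geq N(\bm)$, there is none.
\end{itemize}
For instance, if $l=2$ and $\bm$ is on a wall, then
$$N(\bm)=d+1+\Big\lceil\frac q2\Big\rceil+e\Big\lfloor\frac{q^2}4\Big\rfloor,\qquad\text{where } d=|m_1-m_2| \text{ and } q=\Big\lfloor\frac de\Big\rfloor.$$
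In higher level, $N(\bm)$ varies along a wall. Its quadratic growth in $d$ implies that Uglov multipartitions stabilise much earlier than the linear bounds of \cite{GJ,Ge} indicate (Corollary \ref{kleshchev}).

Our main tool is a description of Uglov multipartitions by inclusions of Young diagrams and of $\beta$-sets (Theorem \ref{families}). It is a periodic analogue of the defining chains of Lakshmibai and Seshadri \cite{LS}, and the idea that such chains are preserved by crystal operators goes back to Littelmann \cite{Li}. Earlier non-recursive descriptions concern FLOTW multipartitions \cite{FLOTW} and Kleshchev bipartitions \cite{AKT}, the latter through Littelmann's paths. For a general multicharge, there is a test by crystal isomorphisms due to Jacon and Lecouvey \cite{JL}, and a recursive description due to Jacon \cite{Ja1}. Our proof uses none of these descriptions. From representation theory we need only the theorems of Ariki and Bowman, recalled as Theorems \ref{ariki} and \ref{bowman}.

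\medskip

Section \ref{prelim} fixes the notation. Section \ref{regular} recalls the regular case and gives the description of Uglov multipartitions. In Section \ref{arbitrary}, we show that a canonical basic set exists if and only if all nearby Uglov multipartitions of $n$ are ``nested''. Section \ref{threshold} finds the first rank at which this fails. The classification and its consequences are collected in Section \ref{classification}.

\medskip

\textbf{MSC:} 05E10, 20C08, 17B37.

\section{Preliminaries}\label{prelim}

\subsection{General notations}

Fix $e\geq2$, $l\geq1$ and $\br=(r_1,\dots,r_l)\in\Z^l$. We write $x^+=\max(x,0)$. A partition $\la$ is identified with its diagram $\{(a,b)\,;\,a\geq1,\ 1\leq b\leq\la_a\}$; inclusions and unions refer to diagrams. Its number of non-zero parts is $\ell(\la)$ and its transpose is $\la^{\mathrm{tr}}$.

For $s\in\Z$, the \emph{$\beta$-set} of $\la$ is $X_s(\la)=\{s+\la_a-a\,;\,a\geq1\}$. Its largest element is $s-1+\la_1$. Its complement in $\Z$ is $\{s+b-1-\la^{\mathrm{tr}}_b\,;\,b\geq1\}$, with smallest element $s-\ell(\la)$. Adding a node $(a,b)$ with $s+b-a=x$ replaces $x-1$ by $x$ in $X_s(\la)$. Hence the number $\rk_\la(s,x)=|X_s(\la)\cap[x,\infty)|$ satisfies
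\begin{equation}\label{rank}
\begin{aligned}
\rk_\la(s,x)&=(s-x)^++\#\{(a,b)\in\la\,;\,s+b-a=x\}\\
&=s-x+\#\{y\in\Z\setminus X_s(\la)\,;\,y<x\}.
\end{aligned}
\end{equation}
In particular, for any fixed $s$, we have $\la\subseteq\mu$ if and only if $\rk_\la(s,x)\leq\rk_\mu(s,x)$ for all $x$. Also, $\rk_{\la\cup\mu}=\max(\rk_\la,\rk_\mu)$.

An $l$-partition $\bla=(\la^1,\dots,\la^l)$ has nodes $\ga=(a,b,c)$ with $(a,b)\in\la^c$, and its \emph{rank} $|\bla|$ is their number. The \emph{residue} of $\ga$ is $r_c+b-a\in\Z/e\Z$, and a node of residue $\ri$ is an \emph{$\ri$-node}. Given a \emph{weight sequence} $\bm\in\Q^l$, the \emph{position} of $\ga$ is
$$z_\bm(\ga)=m_c+b-a.$$

We divide $\{1,\dots,l\}$ into \emph{classes} according to the value of $m_c-r_c$ in $\Q/e\Z$. A \emph{tied pair} is a pair $(i,j)$ of distinct elements of one class with $m_i\leq m_j$. Its \emph{gap} is $d=m_j-m_i$, a non-negative integer congruent to $r_j-r_i$ modulo $e$. Thus $\bm$ is \emph{regular} if and only if it has no tied pair.

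\subsection{Ariki-Koike algebras and decomposition numbers}

Let $K$ be a field and $\zeta\in K^\times$ an element of order $e$. For $n\geq1$, the Ariki-Koike algebra $\bH_n$ is the $K$-algebra generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and to
$$(T_0-\zeta^{r_1})\cdots(T_0-\zeta^{r_l})=0,\qquad (T_a-\zeta)(T_a+1)=0\quad(1\leq a<n).$$
Specialising the simple modules of the generic algebra gives the Specht modules $S^{\bla}$, indexed by the $l$-partitions of $n$ as in \cite{GJ,Ge}. For $M\in\Irr(\bH_n)$, put
$$d_{\bla,M}=[S^{\bla}:M]\qquad\text{and}\qquad\sS(M)=\{\bla\,;\,d_{\bla,M}\neq0\}.$$

The Fock space is the $\Q$-vector space with basis the set of all $l$-partitions. Let $f_\ri$ be the operator sending $\bla$ to the sum of all $l$-partitions obtained from it by adding an $\ri$-node.

\begin{thm}[Ariki \cite{Ar}, see also \cite{AM}]\label{ariki}
For every $M\in\Irr(\bH_n)$, the vector $P_M=\sum_{\bla}d_{\bla,M}\bla$ is a linear combination of vectors $f_{\ri_1}\cdots f_{\ri_n}\bemptyset$.
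\end{thm}

This weak form of Ariki's theorem holds in every characteristic, because the decomposition map in positive characteristic factors through the one in characteristic $0$.

\subsection{Canonical basic sets}

Let $p$ be a large integer. Write $\fb_\bm(\bla)=(\fb^1_\bm(\bla)\geq\fb^2_\bm(\bla)\geq\cdots)$ for the list of the entries
$$\la^c_a-a+p+m_c\qquad(1\leq c\leq l,\ 1\leq a\leq p+\lfloor m_c\rfloor)$$
of the shifted $\bm$-symbol of $\bla$. For $l$-partitions of the same rank, $\bla\ll_\bm\bmu$ means that $\bla=\bmu$ or that $\fb_\bm(\bla)$ strictly dominates $\fb_\bm(\bmu)$. By \cite[Proposition 5.5.11]{GJ}, the $\ba$-function is given, up to a positive factor that we ignore, by
$$\ba^\bm(\bla)=\sum_t(t-1)\big(\fb^t_\bm(\bla)-\fb^t_\bm(\bemptyset)\big).$$
It is continuous in $\bm$: the entry that appears or disappears when some $m_c$ crosses an integer is $0$, and comes last in the list. Summation by parts gives
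\begin{equation}\label{compat}
\bla\ll_\bm\bmu\ \text{ and }\ \bla\neq\bmu\quad\Longrightarrow\quad\ba^\bm(\bla)<\ba^\bm(\bmu).
\end{equation}

\begin{defi}
A \emph{canonical basic set} for $(\bH_n,\br)$ with respect to $\ll_\bm$ (resp.\ $\ba^\bm$) is the image of an injective map $M\mapsto\bla_M$, defined on $\Irr(\bH_n)$, such that $d_{\bla_M,M}=1$ and $\bla_M\ll_\bm\bmu$ (resp.\ $\ba^\bm(\bla_M)<\ba^\bm(\bmu)$) for all $\bmu\in\sS(M)\setminus\{\bla_M\}$.
\end{defi}

Such a set is unique if it exists. By (\ref{compat}), a canonical basic set for $\ll_\bm$ is also one for $\ba^\bm$.

\section{Canonical basic sets for regular $\bm$}\label{regular}

\subsection{Uglov multipartitions and Bowman's theorem}

Let $\bm$ be regular. The addable and removable $\ri$-nodes of $\bla$ then have distinct positions. Listing them by increasing position, with the letter $\lA$ for addable and $\lR$ for removable, gives the \emph{$\ri$-word} of $\bla$. Cancel factors $\lR\lA$ as long as possible. The last remaining $\lA$ is the \emph{good addable} $\ri$-node, and the first remaining $\lR$ is the \emph{good removable} $\ri$-node. Adding and removing a good $\ri$-node are inverse operations. The set $\Phi_\bm$ of \emph{Uglov $l$-partitions} consists of those obtained from $\bemptyset$ by successively adding good nodes, and $\Phi_\bm(n)$ is its part of rank $n$.

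To recover the usual conventions, write $m_c=s_c+\theta_c$ with $s_c\in r_c+e\Z$ and $0\leq\theta_c<e$. If $\theta_1>\dots>\theta_l$, nodes of equal residue are ordered first by $s_c+b-a$ and then by decreasing $c$. So $\Phi_\bm$ is the set of Uglov $l$-partitions of the multicharge $\bs=(s_1,\dots,s_l)$. Any regular $\bm$ is brought to this form by renumbering the components, which gives the twisted Uglov $l$-partitions of \cite{Ge}. When all $m_c-m_{c+1}$ are large compared with $n$, the elements of $\Phi_\bm(n)$ are the \emph{Kleshchev} $l$-partitions.

For any $\bm\in\Q^l$, write $\bmu\preceq_\bm\bla$ if there is a residue-preserving bijection from the nodes of $\bmu$ to the nodes of $\bla$ which weakly increases $z_\bm$.

\begin{thm}[Bowman {\cite[Theorem B and Theorem 9.1]{Bo}}]\label{bowman}
Let $\bm$ be regular and $K$ be of any characteristic. There is a bijection $\Irr(\bH_n)\to\Phi_\bm(n)$, $M\mapsto\bla_M$, such that $d_{\bla_M,M}=1$ and $\bmu\preceq_\bm\bla_M$ for all $\bmu\in\sS(M)$.
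\end{thm}

Bowman works with an integral multicharge $\bs$. The form above follows by the renumbering just described, since $\Phi_\bm$ and $\preceq_\bm$ depend only on how nodes of equal residue are ordered.

\subsection{Uglov multipartitions and defining families}

\begin{defi}
A \emph{defining family} is a map $F$ from $\Q\times\Z/e\Z$ to the set of partitions, taking finitely many values, such that
\begin{itemize}
\item[(F1)] $F(z,\rj)\subseteq F(z',\rj)$ whenever $z\leq z'$;
\item[(F2)] $X_0(F(z,\rj))\subseteq X_1(F(z+1,\rj+1))$ for all $(z,\rj)$.
\end{itemize}
We put $F[\bm]=(F(m_1,r_1),\dots,F(m_l,r_l))$.
\end{defi}

A node $(a,b)$ at the site $(z,\rj)$ is given the position $z+b-a$ and the residue $\rj+b-a$. For a residue $\ri$ and $J\subseteq\Q$, let $F^{+}_{\ri,J}$ be obtained by adding to each $F(z,\rj)$ all its addable $\ri$-nodes with position in $J$. Define $F^{-}_{\ri,J}$ in the same way by removing removable nodes.

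\begin{lem}\label{surgery}
Let $F$ be a defining family.
\begin{enumerate}
\item Let $J=[y,y')$, where $y'$ is $+\infty$ or the position of a removable $\ri$-node of some $F(z,\rj)$. Then $F^+_{\ri,J}$ is a defining family.
\item Let $J=(y',y]$ or $J=(y',+\infty)$, where $y'$ is $-\infty$ or the position of an addable $\ri$-node of some $F(z,\rj)$. Then $F^-_{\ri,J}$ is a defining family.
\end{enumerate}
\end{lem}

\begin{proof}
Both maps take finitely many values. On the two sets in (F2), the modification acts by the same rule. Namely, consider the pairs $\{x-1,x\}$ with $\rj+x=\ri$ and $z+x\in J$, which are disjoint since $e\geq2$. If the set contains exactly one element of such a pair, that element is replaced by $x$ in case 1, and by $x-1$ in case 2. This rule preserves inclusions, so (F2) holds.

For (F1), we first observe that
\begin{equation}\label{exclusive}
\text{$F$ never has an addable and a removable $\ri$-node of the same position,}
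\end{equation}
even at different sites. Indeed, $\ri$-nodes of position $y'$ occur only at the sites $(y'+s,\ri+s)$, $s\in\Z$. By (F2), the sets $X_s(F(y'+s,\ri+s))$ form a chain. At such a site, there is an addable $\ri$-node of position $y'$ when this set meets $\{-1,0\}$ in $\{-1\}$, and a removable one when it meets it in $\{0\}$. These cannot both happen in a chain.

Now fix $(a,b)$ and $\rj$ with $\rj+b-a=\ri$. Let $Z$ be the set of positions $z+b-a$ for which $(a,b)\in F(z,\rj)$. Define $Z^+\supseteq Z$ by asking that $(a,b)$ belong or be addable to $F(z,\rj)$. Define $Z^-\subseteq Z$ by asking that it belong to $F(z,\rj)$ and not be removable. These three sets are upward closed by (F1). We must show that the set replacing $Z$ is upward closed.

In case 1, this set is $Z\cup(Z^+\cap J)$. Let $x\in Z^+\cap J$ and $x'>x$. If $x'<y'$, then $x'\in Z^+\cap J$. Otherwise $y'$ is finite and lies in $Z^+$. Then $y'\in Z$ by (\ref{exclusive}), so $x'\in Z$.

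In case 2, the set is $Z^-\cup(Z\setminus J)$. Let $x\in Z\setminus J$ and $x'>x$. If $x'\notin J$, then $x'\in Z\setminus J$. Otherwise $x\leq y'<x'$, so $y'\in Z$. Then $y'\in Z^-$ by (\ref{exclusive}), so $x'\in Z^-$.
\end{proof}

\begin{thm}\label{families}
Let $\bm$ be regular. Then $\bla\in\Phi_\bm$ if and only if $\bla=F[\bm]$ for some defining family $F$.
\end{thm}

\begin{proof}
Let $\mathcal U$ be the set of all $F[\bm]$. Let $\bla=F[\bm]$, and let $\ga$ be a letter of its $\ri$-word, of position $y$. Apply Lemma \ref{surgery}, taking for $y'$ the position of the next (resp.\ previous) letter, or $\pm\infty$ if there is none. We obtain:
\begin{itemize}
\item[(a)] if $\ga$ is an $\lA$ not immediately followed by an $\lA$, then $\bla\cup\{\ga\}\in\mathcal U$;
\item[(b)] if $\ga$ is an $\lR$ not immediately preceded by an $\lR$, then $\bla\setminus\{\ga\}\in\mathcal U$.
\end{itemize}
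An $\lA$ that immediately follows an uncancelled $\lA$ is itself uncancelled. So (a) applies to good addable nodes, and symmetrically (b) applies to good removable nodes. Since $\bemptyset\in\mathcal U$, we get $\Phi_\bm\subseteq\mathcal U$. For the converse, by induction on the rank, it suffices to show that an element $\bla\in\mathcal U$ without good removable nodes is empty.

For a defining family $F$, the partition $F(z,\rj)$ is constant for large $z$; call it $F_\infty(\rj)$. Choose $F$ with $F[\bm]=\bla$ and $\sum_\rj|F_\infty(\rj)|$ minimal. Suppose that some $F_\infty(\rj)$ has a removable node $(a,b)$, and put $\ri=\rj+b-a$. The $\ri$-word of $\bla$ cannot end with $\lR$. Let $y'$ be the position of its last letter, or $-\infty$ if it is empty, and put $J=(y',+\infty)$. By Lemma \ref{surgery}, $F^-_{\ri,J}$ is a defining family. It still gives $\bla$, and it contradicts minimality. Hence all $F_\infty(\rj)$ are empty, and $\bla=\bemptyset$ by (F1).
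\end{proof}

Assertion (a) also gives the following.

\begin{cor}\label{greedy}
Let $\bm$ be regular and $\bla\in\Phi_\bm$. If $\ga$ is the addable $\ri$-node of $\bla$ of largest position, then $\bla\cup\{\ga\}\in\Phi_\bm$.
\end{cor}

\section{Canonical basic sets for arbitrary $\bm$}\label{arbitrary}

From now on, $\bm\in\Q^l$ is arbitrary. Let $\delta$ be the smallest positive number of the form $m_c-m_{c'}+t$ with $t\in\Z$. A \emph{perturbation} of $\bm$ is a regular weight sequence $\bm'=(m_c+\eps_c)_c$ with all $|\eps_c|<\delta/2$. Regularity is automatic if the $\eps_c$ are distinct. For any two nodes,
\begin{equation}\label{refine}
z_\bm(\ga)<z_\bm(\ga')\quad\Longrightarrow\quad z_{\bm'}(\ga)<z_{\bm'}(\ga').
\end{equation}

\begin{defi}
An $l$-partition $\bla$ is \emph{$\bm$-nested} if $X_0(\la^i)\subseteq X_d(\la^j)$ for every tied pair $(i,j)$ of $\bm$, where $d$ is its gap.
\end{defi}

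If $\bm$ is regular, every $l$-partition is $\bm$-nested.

\begin{lem}\label{nested}
If $\bla$ is $\bm$-nested and $\bmu\preceq_\bm\bla$, then $\bla\ll_\bm\bmu$.
\end{lem}

\begin{proof}
For any function $\varphi$, adding the nodes one at a time gives
$$\sum_t\varphi(\fb_\bm^t(\bla))-\sum_t\varphi(\fb_\bm^t(\bemptyset))=\sum_{\ga\in\bla}\big(\varphi(p+z_\bm(\ga))-\varphi(p+z_\bm(\ga)-1)\big).$$
If $\varphi$ is convex, the summand on the right is a weakly increasing function of $z_\bm(\ga)$. So the sum for $\bla$ is at least the sum for $\bmu$. By the characterisation of dominance through convex functions, $\fb_\bm(\bla)$ dominates $\fb_\bm(\bmu)$. It remains to show that equality forces $\bla=\bmu$.

Suppose that $\fb_\bm(\bla)=\fb_\bm(\bmu)$. Taking $\varphi(x)=x^2$, we see that the bijection given by $\bmu\preceq_\bm\bla$ preserves positions as well as residues. It therefore preserves the class of the component of each node. Fix a class $T$ and $i\in T$, and put $X^c=X_{m_c-m_i}(\la^c)$ and $Y^c=X_{m_c-m_i}(\mu^c)$ for $c\in T$. By (\ref{rank}), each integer $x$ lies in the same number $n_x$ of the sets $X^c$ as of the sets $Y^c$.

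Discard all integers below a common, very negative, bound, so that $|X^c|=|Y^c|<\infty$. As the $X^c$ form a chain,
$$\sum_{c<c'}|Y^c\cap Y^{c'}|=\sum_x\binom{n_x}2=\sum_{c<c'}|X^c\cap X^{c'}|=\sum_{c<c'}\min(|Y^c|,|Y^{c'}|).$$
Hence the $Y^c$ form a chain too. Both $X^c$ and $Y^c$ then consist of the $x$ such that $n_x\geq\#\{c'\in T\,;\,m_{c'}\geq m_c\}$. So $\bla=\bmu$.
\end{proof}

The obstruction comes from distinct multipartitions whose symbols have the same entries. This was noticed for $l=2$ and $e=\infty$ in \cite[Remark 6.4]{Ge}. In general, we produce such multipartitions with the classical Pl\"ucker relations, in their fermionic form \cite{JM}.

\begin{lem}\label{plucker}
If $\bla\in\sS(M)$ is not $\bm$-nested, there is $\bmu\in\sS(M)$ with $\bmu\neq\bla$ and $\fb_\bm(\bmu)=\fb_\bm(\bla)$.
\end{lem}

\begin{proof}
Choose a tied pair $(i,j)$, of gap $d$, and $y\in X_0(\la^i)\setminus X_d(\la^j)$. Let $W$ be the vector space with basis all $\beta$-sets $X_s(\la)$. Let $\psi_x$ and $\psi_x^*$ be the operators on $W$ which respectively insert $x$ in and delete $x$ from a set $X$, with sign $(-1)^{|X\cap(x,\infty)|}$, and give $0$ when this is impossible. The operator $E_x=\psi_x\psi^*_{x-1}$ replaces $x-1$ by $x$, without sign. The usual anticommutation relations give
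$$[E_x,\psi_t]=\delta_{t,x-1}\psi_x,\qquad[E_x,\psi^*_t]=-\delta_{t,x}\psi^*_{x-1}.$$
Therefore $\Omega=\sum_t\psi_t^*\otimes\psi_t$ commutes with $E_x\otimes1+1\otimes E_x$ on $W\otimes W$. The sum defining $\Omega$ is finite on each basis vector.

Encode the components $i$ and $j$ of an $l$-partition $\bmu$ by $X_0(\mu^i)\otimes X_d(\mu^j)$, and let $\Omega$ act on these two components only. Since $r_j\equiv r_i+d$, their contribution to $f_\ri$ is $\sum_{x\equiv\ri-r_i}(E_x\otimes1+1\otimes E_x)$. So $\Omega$ commutes with every $f_\ri$. It kills $\bemptyset$, because $X_0(\emptyset)\subseteq X_d(\emptyset)$. By Theorem \ref{ariki}, $\Omega P_M=0$.

Transferring $y$ from $X_0(\la^i)$ to $X_d(\la^j)$ gives a basis vector with coefficient $\pm1$ in $\Omega\bla$. This vector must also occur in $\Omega\bmu$ for some $\bmu\in\sS(M)\setminus\{\bla\}$. Then $\mu^c=\la^c$ for $c\neq i,j$, and the multiset union of $X_0(\mu^i)$ and $X_d(\mu^j)$ is the same as for $\bla$. The rows $i$ and $j$ of the symbol are obtained from these two sets by adding $p+m_i$ and keeping the non-negative entries. Hence $\fb_\bm(\bmu)=\fb_\bm(\bla)$.
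\end{proof}

\begin{prop}\label{criterion}
Let $\bm'$ be any perturbation of $\bm$. The following are equivalent:
\begin{enumerate}
\item every element of $\Phi_{\bm'}(n)$ is $\bm$-nested;
\item $(\bH_n,\br)$ has a canonical basic set with respect to $\ll_\bm$;
\item $(\bH_n,\br)$ has a canonical basic set with respect to $\ba^\bm$.
\end{enumerate}
In this case, both canonical basic sets are equal to $\Phi_{\bm'}(n)$.
\end{prop}

\begin{proof}
Let $M\mapsto\bla_M$ be the bijection of Theorem \ref{bowman} for $\bm'$. By (\ref{refine}), $\bmu\preceq_\bm\bla_M$ for all $\bmu\in\sS(M)$. If 1 holds, Lemma \ref{nested} shows that $\Phi_{\bm'}(n)$ is a canonical basic set for $\ll_\bm$. We already know that 2 implies 3, with the same set.

Assume 3. For rational $0<\tau\leq1$, the perturbation $\bm_\tau=\bm+\tau(\bm'-\bm)$ orders nodes of equal residue in the same way as $\bm'$. By Lemma \ref{nested} for the regular weight $\bm_\tau$, and by (\ref{compat}), $\bla_M$ is the unique minimiser of $\ba^{\bm_\tau}$ on $\sS(M)$. Letting $\tau$ tend to $0$, we find that it minimises $\ba^\bm$ on $\sS(M)$. By 3, it is the only minimiser, so it is $\bm$-nested by Lemma \ref{plucker}.
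\end{proof}

\begin{lem}\label{monotone}
If the conditions of Proposition \ref{criterion} fail for $n$, they fail for $n+1$.
\end{lem}

\begin{proof}
Let $\bla\in\Phi_{\bm'}(n)$ and $x\in X_0(\la^i)\setminus X_d(\la^j)$, for a tied pair $(i,j)$ of gap $d$. Let $\ga$ be an addable node of $\bla$ maximising $z_{\bm'}$, among all residues. By (\ref{refine}) it also maximises $z_\bm$, and $\bla\cup\{\ga\}\in\Phi_{\bm'}$ by Corollary \ref{greedy}.

Adding $\ga$ cannot put $x$ into $X_d(\la^j)$. Otherwise $z_\bm(\ga)=m_i+x$, whereas $\la^i$ has an addable node of position at least $m_i+x+1$. Suppose that adding $\ga$ replaces $x$ by $x+1$ in $X_0(\la^i)$. Then $x+1\notin X_d(\la^j)$, for otherwise $\la^j$ would have an addable node of position at least $m_i+x+2>z_\bm(\ga)$. So in all cases $\bla\cup\{\ga\}$ is not $\bm$-nested.
\end{proof}

\section{The smallest non-nested Uglov multipartition}\label{threshold}

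\subsection{Minimal flags}

\begin{defi}
A \emph{flag} is a sequence of partitions $\nu=(\nu(s))_{s\in\Z}$, taking finitely many values, such that for all $s$,
$$X_s(\nu(s))\subseteq X_{s+1}(\nu(s+1))\qquad\text{and}\qquad\nu(s)\subseteq\nu(s+e).$$
\end{defi}

If $F$ is a defining family, then $s\mapsto F(z+s,\rj+s)$ is a flag for every $(z,\rj)$. Given integers $0\leq k\leq d$, we look for the smallest flags such that
\begin{equation}\label{long}
\nu(0)_1\geq k+1\qquad\text{and}\qquad\ell(\nu(d))\geq d-k+1.
\end{equation}
They will be unions of two staircases. For $\alpha\in\Z$ and $0\leq h\leq\infty$, let $\Delta(\alpha,h)$ be the partition with parts $(\alpha-t(e-1))^+$, $0\leq t<h$.

\begin{defi}\label{model}
A \emph{marking} of $d$ is a pair $\omega$ of sequences $(u_t)_{t\geq0}$, $(v_t)_{t\geq0}$ from the following list. If $e\nmid d+1$, there is one marking:
$$u_t=te-1,\qquad v_t=d+te.$$
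If $e\mid d+1$, there are two:
\begin{itemize}
\item[(I)] $u_t=te-1$ and $v_t=d+1+te$;
\item[(II)] $u_t=te-1$ for $te\leq d$, $u_t=te-2$ for $te>d$, and $v_t=d+te$.
\end{itemize}
For $0\leq k\leq d$ and $s\in\Z$, let $h=\#\{t\,;\,u_t<s\}$ and $g=\#\{t\,;\,v_t<s\}$, and put
$$\nu_{k,\omega}(s)=\Delta\big(k-s+1+(h-1)e,\ h\big)\ \cup\ \Delta\big(s-k+1-ge,\ \infty\big)^{\mathrm{tr}}.$$
\end{defi}

In each marking, the two sequences are strictly increasing and have no common value. Moreover $u_{t+1}\leq u_t+e$ and $v_{t+1}=v_t+e$.

For $a\leq h$, the $a$-th largest element of the set $X_s$ of the first staircase is $\max(s-a,\,k+(h-a)e)$. For the second staircase, the $b$-th smallest element of the complement of $X_s$ is $\min(s+b-1,\,k-1+(g+b-1)e)$. Set
\begin{align*}
A(s,x)&=\#\{t\geq0\,;\,u_t<s,\ k+te\geq x\},\\
B(s,x)&=s-x+\#\{t\geq0\,;\,v_t\geq s,\ k+te\leq x\}.
\end{align*}
By (\ref{rank}), the functions $\rk$ of the two staircases are $\max(s-x,A(s,x))$ and $\max(0,B(s,x))$. Since $A(s,x)\geq0$ and $B(s,x)\geq s-x$, we get
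\begin{equation}\label{max}
\rk_{\nu_{k,\omega}(s)}(s,x)=\max\big(A(s,x),B(s,x)\big).
\end{equation}

\begin{lem}\label{isflag}
The sequence $\nu=\nu_{k,\omega}$ is a flag satisfying (\ref{long}). Moreover $\nu(0)=(k+1)$, and $\nu(s)=\emptyset$ for $s<0$.
\end{lem}

\begin{proof}
We have $h=0$ for $s<0$, $h=1$ for $s=0$, and $g=0$ for $s\leq d$. This gives (\ref{long}) and the last assertions. If $h>0$, then $s>u_{h-1}\geq(h-1)e-2$. Also $s\leq v_g\leq d+1+ge$. So the first arguments of the two staircases are at most $k+2$ and $d-k+2$ whenever the staircases are non-empty, and $\nu$ takes finitely many values. Replacing $t$ by $t+1$ shows that $A(s+e,x+e)\geq A(s,x)$, and likewise for $B$. Hence $\nu(s)\subseteq\nu(s+e)$.

Suppose that $x$ lies in $X_s(\nu(s))$ but not in $X_{s+1}(\nu(s+1))$. For $G=A$ and for $G=B$, the increment $G(s+1,x)-G(s,x)$ is $0$ or $1$, and is a weakly decreasing function of $x$. Write $R=\max(A,B)$ and $\rho=R(s,x)$. Then $R(s,x+1)=\rho-1$ and
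$$\rho\leq R(s+1,x)=R(s+1,x+1)\leq R(s,x+1)+1=\rho.$$
The same function $G$ cannot take the value $\rho$ at both $(s,x)$ and $(s+1,x+1)$, since its increment would be $0$ at $x$ and $1$ at $x+1$. Two cases remain.
\begin{itemize}
\item $A(s,x)=B(s+1,x+1)=\rho$. Then $A(s,x)>A(s,x+1)$, so $x\equiv k \pmod e$. Also $B(s+1,x+1)\geq B(s+1,x)$, so $x+1\equiv k \pmod e$. This contradicts $e\geq2$.
\item $B(s,x)=A(s+1,x+1)=\rho$. Then $A(s+1,x+1)>A(s,x+1)$, so $s$ is one of the $u_t$. Also $B(s+1,x)\leq B(s,x)$, so $s$ is one of the $v_t$. But these sequences have no common value.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{isminimal}
Let $\nu$ be a flag satisfying (\ref{long}). There is a marking $\omega$ of $d$ such that $\nu_{k,\omega}(s)\subseteq\nu(s)$ for all $s\in\Z$.
\end{lem}

\begin{proof}
Put $Y_s=X_s(\nu(s))$. The set $Y_{s+1}\setminus Y_s$ has a single element $w(s)$, and $w$ is injective. Define
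$$\tau(s)=\max Y_s=s-1+\nu(s)_1,\qquad\sigma(x)=\max\{s\,;\,s-\ell(\nu(s))<x\}.$$
The second maximum exists because $\nu$ takes finitely many values. It is the last $s$ for which $Y_s$ misses an integer smaller than $x$, so $w(\sigma(x))<x$. From $\nu(s)\subseteq\nu(s+e)$ and (\ref{long}) we get
$$\tau(s+e)\geq\tau(s)+e,\qquad\sigma(x+e)\geq\sigma(x)+e,\qquad\tau(0)\geq k,\qquad\sigma(k)\geq d.$$

We claim that, for some marking, the numbers $y_t=\tau(u_t+1)$ satisfy
\begin{equation}\label{claim}
y_0\geq k,\qquad y_{t+1}\geq y_t+e,\qquad\text{and}\qquad\sigma(k+te)\geq v_t\qquad(t\geq0).
\end{equation}
This is immediate if $e\nmid d+1$. Suppose that $e\mid d+1$. If $\tau(d)=\tau(d+1)$, then (\ref{claim}) holds for the marking (II). Otherwise $w(d)=\tau(d+1)\geq k$, so $\sigma(k)\neq d$. Then $\sigma(k)\geq d+1$, and (\ref{claim}) holds for the marking (I).

The $y_t$ are distinct, $y_t\geq k+te$, and $y_t\in Y_s$ whenever $u_t<s$. Hence $\rk_{\nu(s)}(s,x)\geq A(s,x)$. Similarly, the numbers $y'_t=w(\sigma(k+te))$ are distinct, $y'_t<k+te$, and $y'_t\notin Y_s$ whenever $v_t\geq s$. By the second formula in (\ref{rank}), $\rk_{\nu(s)}(s,x)\geq B(s,x)$. We conclude by (\ref{max}).
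\end{proof}

\subsection{The threshold}

For $z\in\Q$ and a residue $\rj$, let $\lfloor z\rfloor_\rj$ be the largest integer which is at most $z$ and has residue $\rj$.

\begin{defi}\label{defN}
For a tied pair $(i,j)$ of $\bm$, put $C_{ij}=\{j\}\cup\{c\,;\,m_c>m_i\}$. The \emph{threshold} of $\bm$ is
\begin{equation}\label{formula}
N(\bm)=\min\Big\{\,k+\sum_{c\in C_{ij}}\big|\nu_{k,\omega}\big(\lfloor m_c-m_i\rfloor_{r_c-r_i}\big)\big|\,\Big\},
\end{equation}
where $(i,j)$ runs over the tied pairs, $k$ over the integers from $0$ to $m_j-m_i$, and $\omega$ over the one or two markings of $m_j-m_i$. If $\bm$ is regular, $N(\bm)=\infty$.
\end{defi}

\begin{prop}\label{lower}
If $n<N(\bm)$, the conditions of Proposition \ref{criterion} hold.
\end{prop}

\begin{proof}
Choose a perturbation $\bm'$ with distinct $\eps_c$, such that $\eps_c<\eps_{c'}$ whenever $m_c<m_{c'}$. Let $\bla\in\Phi_{\bm'}$ be not $\bm$-nested. We show that $|\bla|\geq N(\bm)$.

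Order each class by increasing $\eps_c$. Inclusion is transitive, and for a pair of gap $0$ it means equality. So there is a tied pair $(i,j)$, of gap $d$, such that $j$ immediately follows $i$ in this order, together with some $x\in X_0(\la^i)\setminus X_d(\la^j)$.

By Theorem \ref{families}, $\bla=F[\bm']$ for a defining family $F$. Consider the flag
$$\nu(s)=F(m_i+\eps_j+s,\ r_i+s).$$
Then $\nu(d)=\la^j$ and $\nu(0)\supseteq\la^i$. Put $s_c=\lfloor m_c-m_i\rfloor_{r_c-r_i}$. We claim that
\begin{equation}\label{above}
\nu(s_c)\subseteq\la^c\qquad\text{for all }c\in C_{ij}.
\end{equation}
By (F1), it suffices to check that $\eps_j-\eps_c\leq m_c-m_i-s_c$. If the right-hand side is positive, it is at least $\delta$, and we are done. If it is zero, then $c$ is in the class of $i$ and comes after $i$, so $\eps_c\geq\eps_j$. This proves (\ref{above}).

Write $Y_s=X_s(\nu(s))$. We have $\max Y_0\geq\max X_0(\la^i)\geq x$, while $Y_0\subseteq Y_d$ and $x\notin Y_d$. So both $Y_0$ and $Y_d$ miss $x$ and contain a larger integer. In particular $\nu(0)$ and $\nu(d)$ are non-empty, and
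$$\nu(0)_1-1\geq(x+1)^+,\qquad d-\ell(\nu(d))\leq\min(d-1,x).$$
Hence (\ref{long}) holds for $k=\min(d,(x+1)^+)$. Moreover $|\la^i|\geq(x+1)^+\geq k$. By Lemma \ref{isminimal} and (\ref{above}), there is a marking $\omega$ such that
\[|\bla|\geq k+\sum_{c\in C_{ij}}|\nu_{k,\omega}(s_c)|\geq N(\bm).\qedhere\]
\end{proof}

\begin{prop}\label{upper}
If $n\geq N(\bm)$, the conditions of Proposition \ref{criterion} fail.
\end{prop}

\begin{proof}
Let $(i,j)$, $k$ and $\omega$ attain the minimum in (\ref{formula}), and let $d$ be the gap of $(i,j)$. By Lemma \ref{isflag},
$$F(z,\rj)=\nu_{k,\omega}\big(\lfloor z-m_i\rfloor_{\rj-r_i}\big)$$
is a defining family. Choose a perturbation $\bm'$ with $\eps_c>0$ for $c\in C_{ij}\cup\{i\}$, and $\eps_c<0$ otherwise. By Theorem \ref{families}, $\bla=F[\bm']$ lies in $\Phi_{\bm'}$. Its components indexed by $C_{ij}$ are the partitions appearing in (\ref{formula}), and $\la^i=(k+1)$. Each remaining component is empty, as $m'_c<m_i$. Therefore
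$$|\bla|=N(\bm)+1\qquad\text{and}\qquad\la^i_1+\ell(\la^j)\geq d+2.$$

Build $\bla$ from $\bemptyset$ by adding good nodes. Along the way, the quantity $\mu^i_1+\ell(\mu^j)$ starts at $0$ and grows by at most $1$ at each step. So it equals $d+1$ for some $\bmu\in\Phi_{\bm'}$ with $|\bmu|\leq N(\bm)$. The integer $\mu^i_1-1=d-\ell(\mu^j)$ lies in $X_0(\mu^i)$ and not in $X_d(\mu^j)$. Thus $\bmu$ is not $\bm$-nested, and Lemma \ref{monotone} finishes the proof.
\end{proof}

\section{The classification}\label{classification}

Propositions \ref{criterion}, \ref{lower} and \ref{upper} together give our main result.

\begin{thm}\label{main}
Let $K$ be a field of any characteristic, $\zeta\in K^\times$ an element of order $e\geq2$, and $\br\in\Z^l$. Let $\bm\in\Q^l$, and let $N(\bm)$ be given by (\ref{formula}).
\begin{itemize}
\item If $n<N(\bm)$, then $(\bH_n,\br)$ has a canonical basic set with respect to both $\ll_\bm$ and $\ba^\bm$. For any perturbation $\bm'$ of $\bm$, it equals $\Phi_{\bm'}(n)$, the set of $l$-partitions of $n$ of the form $F[\bm']$ with $F$ a defining family.
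\item If $n\geq N(\bm)$, then $(\bH_n,\br)$ has no canonical basic set with respect to $\ll_\bm$, and none with respect to $\ba^\bm$.
\end{itemize}
\end{thm}

For $d\in\Z_{\geq0}$ and $q=\lfloor d/e\rfloor$, put
$$N_e(d)=d+1+\lceil q/2\rceil+e\lfloor q^2/4\rfloor.$$

\begin{prop}\label{leveltwo}
The minimum of $k+|\nu_{k,\omega}(d)|$, over $0\leq k\leq d$ and the markings $\omega$ of $d$, is $N_e(d)$. In particular, if $l=2$ and $\bm$ is not regular, then $N(\bm)=N_e(|m_1-m_2|)$.
\end{prop}

\begin{proof}
By (\ref{max}), the partition $\nu_{k,\omega}(d)$ for the marking (II) contains the one for the marking (I). So we may assume that $u_t=te-1$ for all $t$. Then
$$\nu_{k,\omega}(d)=\Delta(\alpha,q+1)\cup\Delta(\beta,\infty)^{\mathrm{tr}},\qquad\beta=d-k+1,\quad\alpha=qe+2-\beta.$$
Count the nodes $(a,b)$ of the first staircase with $a<b$, and those of the second with $a\geq b$. As $1\leq\beta\leq(q+1)e$, we get
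\begin{equation}\label{frobenius}
\begin{aligned}
k+|\nu_{k,\omega}(d)|&\geq k+\sum_{t=0}^{q}(\alpha-1-te)^++\sum_{t=0}^{q}(\beta-te)^+\\
&=d+1+\sum_{t=1}^q\Big(\tfrac12+\big|\beta-\tfrac12-te\big|\Big).
\end{aligned}
\end{equation}
For $t\leq q/2$, the terms $t$ and $q+1-t$ of the last sum add up to at least $1+e(q+1-2t)$. If $q$ is odd, the middle term is at least $1$. So the right-hand side is at least $N_e(d)$. It equals $N_e(d)$ for $\beta=qe/2+1$ if $q$ is even, and for $\beta=(q+1)e/2$ if $q$ is odd. These values lie between $1$ and $d+1$, and give $0\leq\beta-\alpha\leq e-2$.

It remains to see that (\ref{frobenius}) is then an equality. Put $L=b+(a-1)(e-1)$ and $L'=a+(b-1)(e-1)$, so that $L'-L=(b-a)(e-2)$. The node $(a,b)$ is in the first staircase when $L\leq\alpha$ and $a\leq q+1$, and in the second when $L'\leq\beta$. If $a\geq b$, then $L\leq\alpha$ implies $L'\leq\beta$. If $a<b$, then $L'\leq\beta$ implies $L\leq\alpha\leq qe+1$, which also forces $a\leq q$. So every node of the union has been counted.
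\end{proof}

The function $N_e$ is increasing and $N_e(0)=1$. Let $D(n)$ be the largest $d$ such that $N_e(d)\leq n$. Clearly $D(n)\leq n-1$, and we also have
$$D(n)<2\sqrt{en}.$$
Indeed, $d^2/(4e)<N_e(d)$ is clear if $q=0$. If $q\geq1$, then
$$\frac{d^2}{4e}<\frac{e(q+1)^2}4\leq\frac{e(q^2-1)}4+eq<N_e(d).$$

\begin{cor}\label{walls}
If every tied pair of $\bm$ has gap larger than $D(n)$, then $(\bH_n,\br)$ has a canonical basic set with respect to $\ll_\bm$. The bound is sharp in every level: if $(i,j)$ is a tied pair of gap at most $D(n)$, and $m_c\leq m_i$ for all $c\neq j$, then there is none.
\end{cor}

\begin{proof}
Keep only the term $c=j$ in (\ref{formula}). By Proposition \ref{leveltwo}, the minimum over $k$ and $\omega$ for a tied pair of gap $d$ is at least $N_e(d)$, with equality when $C_{ij}=\{j\}$.
\end{proof}

\begin{cor}\label{kleshchev}
Let $\bs\in\br+e\Z^l$ satisfy $s_c-s_{c'}>D(n)-e$ for all $c<c'$. Then the Uglov $l$-partitions of $n$ for the multicharge $\bs$ are the Kleshchev $l$-partitions of $n$.
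\end{cor}

\begin{proof}
Choose rational numbers $e>\theta_1>\dots>\theta_l\geq0$, and put $m_c(\tau)=s_c+\theta_c-c\tau$ for rational $\tau\geq0$. The set $\Phi_{\bm(\tau)}(n)$ is the Uglov set of $\bs$ for $\tau=0$, and the Kleshchev set for large $\tau$. It can change only at the discrete set of $\tau$ for which $\bm(\tau)$ is not regular. At such a point, if $c<c'$ are in the same class, then $m_c(\tau)-m_{c'}(\tau)\geq s_c-s_{c'}+e>D(n)$. So there is a canonical basic set by Corollary \ref{walls}. By Theorem \ref{main}, it equals the Uglov sets on both sides of that point.
\end{proof}

We end by comparing with \cite[Theorem 6.5]{Ge}. There, $\bm$ is called asymptotic if the Uglov $l$-partitions of $n$, for the multicharge $\bs\in\br+e\Z^l$ nearest to $\bm$, are the Kleshchev $l$-partitions for some ordering of the components.

\begin{exa}\label{ex1}
Take $l=2$, $e=3$, $n=2$ and $\br=\bm=(0,0)$. Then $\bs=(0,0)$ and $D(2)=1$, so $\bm$ is asymptotic by Corollary \ref{kleshchev}. Yet $N(\bm)=1$, so there is no canonical basic set. One sees this directly: for $M=S^{((2),\emptyset)}$, the set $\sS(M)$ consists of $((2),\emptyset)$ and $(\emptyset,(2))$, whose symbols have the same entries.
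\end{exa}

\begin{exa}\label{ex2}
Take $l=3$, $e=2$, $\br=(0,1,0)$ and $\bm=(0,\frac12,-2)$. The only tied pair is $(3,1)$, of gap $2$, and $C_{31}=\{1,2\}$. Formula (\ref{formula}) involves the following partitions:
$$\begin{array}{c|c|c|c}
k&\nu_{k,\omega}(2)&\nu_{k,\omega}(1)&k+|\nu_{k,\omega}(2)|+|\nu_{k,\omega}(1)|\\ \hline
0&(3,2,1)&(2,1)&9\\
1&(2,1)&(1)&5\\
2&(3,2)&(2)&9
\end{array}$$
So a canonical basic set exists exactly for $n\leq4$. However, $\bm$ is not asymptotic for $n=2$. Indeed, $((2),\emptyset,\emptyset)$ and $(\emptyset,(2),\emptyset)$ are both Uglov for $\bs=(0,1,-2)$. They are never both Kleshchev: whichever of the first two components is placed lower, its removable node is cancelled by an addable node in a higher component.

The weight sequence $(0,-\frac52,-2)$ lies on the same wall, and on no other, but has threshold $N_2(2)=4$. For $n=4$, existence therefore depends on the position of $\bm$ along the wall.
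\end{exa}

\end{document}
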